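\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Harr}{\vec H}
\newcommand{\Farr}{\vec F}
\newcommand{\narr}{\not\to}
\newcommand{\eps}{\varepsilon}
\newcommand{\calh}{\mathcal H}
\newcommand{\calc}{\mathcal C}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\begin{center}
{\Large\textbf{Orientation Ramsey thresholds and the maximum $2$-density}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.}
For an acyclic oriented graph $\Harr$, let $p_{\Harr}$ be the threshold at
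which all orientations of $G(n,p)$ contain $\Harr$. We show that
$p_{\Harr}=n^{-1/m_2(H)}$ outside an explicit family of oriented graphs whose
maximum $2$-density is attained only by vertex-disjoint triangles. In
particular, this holds whenever $H$ is triangle-free or $m_2(H)\ne2$. We also
characterise the $\Harr$ for which $p_{\Harr}$ is polynomially smaller than
$n^{-1/m_2(H)}$.
\end{quote}

\bigskip
\noindent\textbf{The orientation Ramsey property.}
Throughout, $\Harr$ is an oriented graph with no directed cycle, and $H$ is its
underlying graph. The notation $G\to\Harr$ means that a copy of $\Harr$ appears
however the edges of the graph $G$ are oriented. Large complete graphs have
this property. Our subject is how dense a random graph must be in order to
have it.

\medskip\noindent\textbf{Thresholds.}
A function $p_{\Harr}=p_{\Harr}(n)$ is the \emph{threshold} for $\Harr$ if,
with high probability, $G(n,p)\to\Harr$ when $p\gg p_{\Harr}$ and
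$G(n,p)\narr\Harr$ when $p\ll p_{\Harr}$. For a graph $J$ with $v(J)\ge3$, put
$\rho(J)=(e(J)-1)/(v(J)-2)$. The \emph{maximum density} and the \emph{maximum
$2$-density} are
\[
 m(G)=\max_{J\subseteq G,\ v(J)\ge1}\frac{e(J)}{v(J)}
 \qquad\text{and}\qquad
 m_2(G)=\max_{J\subseteq G,\ v(J)\ge3}\rho(J),
\]
and $G$ is \emph{strictly $2$-balanced} if only $J=G$ attains the second
maximum. As in the random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR},
the maximum $2$-density gives an upper bound.

\begin{theorem}[{\cite{Cavalar}, \cite[Theorem 1]{BCKMN}}]\label{t:upper}
If $\Delta(H)\ge2$, then there is $C$ such that $G(n,p)\to\Harr$ with high
probability whenever $p\ge Cn^{-1/m_2(H)}$.
\end{theorem}

Barros, Cavalar, Kohayakawa and Naia~\cite{BCKN} proved that
$p_{\Harr}=n^{-1/m_2(H)}$ if $H$ is a clique or a cycle on at least four
vertices. They obtained the same conclusion when $\Harr$ has no directed path
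with two arcs, $H$ is strictly $2$-balanced, $\delta(H)\ge2$, and the
fractional part of $m_2(H)$ is at most $1/2$. They also found that the
transitive triangle has threshold $n^{-2/3}$ rather than $n^{-1/2}$. Together
with Mota~\cite{BCKMN}, they gave more examples with a lower threshold: the
rooted products obtained by attaching a copy of one rooted transitive triangle
to each vertex of an acyclic $\Farr$ with $m_2(F)<2$.

\medskip\noindent\textbf{Contribution.}
We decide, for every $\Harr$, whether Theorem~\ref{t:upper} gives the correct
exponent. Each triangle of $\Harr$ is transitive, so it has its own
\emph{source}, \emph{middle vertex} and \emph{sink}. An edge or arc that lies
in no triangle is called a \emph{link}.

\begin{definition}\label{d:special}
We say that $\Harr$ is \emph{special} if
\begin{enumerate}[label=(S\arabic*),nosep]
\item\label{S1} $H$ contains a triangle, and every $J\subseteq H$ with
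 $v(J)\ge3$ that is not a triangle has $\rho(J)<2$;
\item\label{S2} the triangles of $H$ are pairwise vertex-disjoint; and
\item\label{S3} no directed path leads from the sink of a triangle to the
 source of a triangle.
\end{enumerate}
In this case, let $H^*$ be the multigraph obtained by contracting each triangle
to a vertex; its edges are the links. A special $\Harr$ is \emph{exceptional}
if $H^*$ has no parallel edges and $\rho(J)<2$ for all $J\subseteq H^*$ with
$v(J)\ge3$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\Harr$ be an acyclic oriented graph with $\Delta(H)\ge2$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Harr$ is not special, then $p_{\Harr}=n^{-1/m_2(H)}$.
\item If $\Harr$ is special but not exceptional, then
 $p_{\Harr}=\Omega\bigl((n\log n)^{-1/2}\bigr)$ and $p_{\Harr}=O(n^{-1/2})$.
\item If $\Harr$ is exceptional, then $p_{\Harr}=O(n^{-1/2-\eps})$ for some
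 $\eps=\eps(\Harr)>0$.
\end{enumerate}
Moreover, if $m_2(H)>1$ is attained by a strictly $2$-balanced subgraph that is
not a cycle, then there is $c>0$ such that $G(n,p)\narr\Harr$ with high
probability whenever $p\le cn^{-1/m_2(H)}$.
\end{theorem}

Special graphs have $m_2(H)=2$. Hence $p_{\Harr}=n^{-1/m_2(H)+o(1)}$ if and
only if $\Harr$ is not exceptional. Part~(a) covers all acyclic orientations of
triangle-free graphs, of graphs with $m_2(H)\ne2$, and of strictly $2$-balanced
graphs other than $K_3$. Part~(c) covers the rooted products above, and also
$2$-connected examples, such as a transitive triangle whose source is joined to
its sink by a new directed path with four arcs. The exponent can depend on the
orientation. Two disjoint transitive triangles, with an arc from the sink of
one to the source of the other, have threshold $n^{-1/2}$, whereas reversing
that arc gives an exceptional graph.

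For part~(a) we use the usual reduction to graphs $G$ with $m(G)\le m_2(H)$
(see~\cite{NPSS}). We orient these by induction: a theorem of Nadara and
Smulewicz~\cite{NS} lets us lower $m(G)$ by $1/2$ at the price of deleting the
sources of $\Harr$ (Section~\ref{s:low}). For cycles we quote~\cite{BCKN}.
Section~\ref{s:triangles} treats the case in which only triangles attain
$m_2(H)$, and Section~\ref{s:main} assembles the proof of
Theorem~\ref{t:main}.

\medskip\noindent\textbf{Remark.}
For the anti-Ramsey property, too, the maximum $2$-density gives the threshold
for sufficiently dense graphs~\cite{Kup}, while some sparse graphs with a
triangle have lower thresholds~\cite{KKM}.

\section{Auxiliary definitions and results}\label{s:aux}

A \emph{source} of $\Harr$ is a vertex of indegree $0$, a \emph{sink} is a
vertex of outdegree $0$, and all other vertices are \emph{inner}. Reversing all
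arcs of $\Harr$ does not affect whether $G\to\Harr$; this is what we mean by
\emph{symmetry}. The following facts are well known.

\begin{lemma}\label{l:basic}
Let $G$ be a graph.
\begin{enumerate}[label=(\roman*),nosep]
\item $V(G)$ can be ordered so that each vertex has at most
 $\lfloor2m(G)\rfloor$ earlier neighbours.
\item If $m(G)<2$, then $V(G)$ splits into two sets that induce forests.
\item $G$ has an orientation with all outdegrees at most $\lceil m(G)\rceil$.
\end{enumerate}
\end{lemma}

For (i), repeatedly remove a vertex of minimum degree. For (ii), follow the
order from (i) and put each vertex in a class containing at most one of its
earlier neighbours. Part (iii) is due to Hakimi~\cite{Hakimi}.

\begin{theorem}[Nadara and Smulewicz~\cite{NS}]\label{t:NS}
Every graph $G$ with at least one edge has an independent set $I$ such that
$m(G-I)\le m(G)-1/2$.
\end{theorem}

Write $\phi_d(J)=d\,v(J)-e(J)$ and $\phi=\phi_2$. If $v(J)\ge3$, then
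$\rho(J)<d$ is equivalent to $\phi_d(J)>2d-1$. Comparing $\phi_d(H-u)$ with
$\phi_d(H)$ for $d=m_2(H)$, we see that
\begin{equation}\label{e:mindeg}
 \delta(H)>m_2(H)\quad\text{if $H$ is strictly $2$-balanced and $v(H)\ge4$.}
\end{equation}

Let $F$ be a graph with $v(F)\ge3$ and $d=\rho(F)>1$. We call $F$
\emph{critical} if each proper subgraph $J$ with $v(J)\ge3$ has $\rho(J)<d$,
except that triangles are allowed when $d=2$. Fix a critical $F$ for the rest
of this section, and put $\gamma=1/(v(F)-2)$. All values of $\phi_d$ are
integer multiples of $\gamma$.

A \emph{step} replaces a graph $J$ by $J\cup F'$, where $F'\not\subseteq J$ is
a copy of $F$ that shares an edge with $J$. We have
\[
 \phi_d(J\cup F')-\phi_d(J)=2d-1-\phi_d(J\cap F').
\]
If $J\cap F'$ is an edge or a triangle, then this difference is $0$ and we call
the step \emph{regular}. Any other step lowers $\phi_d$ by at least $\gamma$
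and at most $e(F)$. A graph is \emph{$F$-connected} if it can be built from a
single edge by steps. The maximal $F$-connected subgraphs of $G$ are its
\emph{$F$-components}. They partition $E(G)$, and each copy of $F$ lies in one
of them. An $F$-component can be built by steps from any of its subgraphs that
has an edge.

The next two lemmas are a version of a standard argument;
compare~\cite{NPSS,KS} and, for $F=K_3$, \cite[Lemma~3.4]{BHHLM}. We give
proofs because $F$ need not be strictly $2$-balanced.

\begin{lemma}\label{l:count}
There is $C=C(F)$ such that, up to isomorphism, at most $C^v$ graphs $J$ with
$v$ vertices are $F$-connected and satisfy $\phi_d(J)\ge-e(F)$.
\end{lemma}

\begin{proof}
The construction of $J$ has $O(1)$ irregular steps. It has at most $v$ regular
steps, since each of these adds a vertex. Call edges and triangles
\emph{sites}. A regular step creates $O(1)$ sites, all inside the new copy of
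$F$, and an irregular step creates $O(v)$ sites. So there are $O(v)$ sites in
all.

Consider a run of consecutive regular steps. Each glues a copy of $F$, in one
of $O(1)$ ways, onto a site that either existed before the run or was created
by an earlier step of the run. List the sites that existed before the run and
go through the list. For each site and each way of gluing, record how many
copies were so glued, and append the sites created by these copies to the list.
The record and the initial graph determine the resulting graph up to
isomorphism. The record consists of $O(v)$ non-negative integers with sum at
most $v$, so there are $2^{O(v)}$ possible records. Finally, there are $O(1)$
runs, and $v^{O(1)}$ choices for each irregular step.
\end{proof}

\begin{lemma}\label{l:components}
There is $c=c(F)>0$ such that, if $p\le cn^{-1/d}$, then with high probability
each $F$-component $K$ of $G(n,p)$ has $m(K)\le d$. If $p\ll n^{-1/d}$, then
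with high probability each has $m(K)<d$.
\end{lemma}

\begin{proof}
Steps do not increase $\phi_d$, so $\phi_d(K)\le\phi_d(J)$ for every
$J\subseteq K$ with an edge. If $m(K)>d$, it follows that $\phi_d(K)<0$. Then
some graph $J$ in the construction of $K$ has $-e(F)\le\phi_d(J)\le-\gamma$.
By Lemma~\ref{l:count}, the expected number of such $J$ in $G(n,p)$ is at most
$p^\gamma\sum_{v\ge1}(Cnp^d)^v$, which is $o(1)$ if $Cc^d\le1/2$. Similarly,
$m(K)\ge d$ yields an $F$-connected $J$ with $-e(F)\le\phi_d(J)\le0$. The
expected number of these is at most $\sum_{v\ge1}(Cnp^d)^v$, which is $o(1)$ if
$np^d\to0$.
\end{proof}

\section{Graphs with low maximum density}\label{s:low}

The goal of this section is the following deterministic result.

\begin{theorem}\label{t:det}
Suppose that $H$ is strictly $2$-balanced, is not a cycle, and has $m_2(H)>1$.
If $m(G)\le m_2(H)$, then $G\narr\Harr$.
\end{theorem}

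In this section $v=v(H)$ and $e=e(H)$. We write $S$ for the set of sources of
$\Harr$, and $s$ and $t$ for the numbers of sources and sinks.

\begin{lemma}\label{l:peel}
Suppose that $G\to\Harr$ and $e\ge1$.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a graph $G'$ with $m(G')\le m(G)-1/2$ and $G'\to\Harr-S$.
\item All indegrees and outdegrees in $\Harr$ are at most $\lceil m(G)\rceil$.
\item If $m(G)\le k+1/2$ for an integer $k$, then each inner vertex has
 indegree and outdegree at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I$ from Theorem~\ref{t:NS} and let $G'=G-I$. Extend any orientation of
$G'$ to $G$ by directing the remaining edges away from $I$. A copy of $\Harr$
can use the vertices of $I$ only as sources, so $G'$ contains a copy of
$\Harr-S$. This proves (i). Part (ii) follows from Lemma~\ref{l:basic}(iii) and
symmetry. An inner vertex has the same outdegree in $\Harr-S$ as in $\Harr$, so
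(iii) follows from (i), (ii) and symmetry.
\end{proof}

\subsection{Maximum density below 2}

\begin{lemma}\label{l:three-halves}
Suppose that $G\to\Harr$. If $m(G)\le3/2$, then $\Delta(H)\le2$. If
$m(G)<3/2$, then in addition $H$ contains neither $C_3$ nor $C_4$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{l:peel}(ii) and (iii). Let
$m(G)<3/2$, and order $V(G)$ so that each vertex has at most two earlier
neighbours. Orient $G$ along this order. When $u$ has two earlier neighbours,
name them $x,y$ so that $x\to y$ is not an arc, and put $x\to u\to y$. Then all
triangles are directed, and every cycle contains a directed path with two arcs.
So $\Harr$ contains no triangle and no $4$-cycle with two sources.

Deleting the source from a $4$-cycle with a single source leaves a path with
two edges. If $\Harr$ contained such a cycle, then by Lemma~\ref{l:peel}(i)
some oriented two-edge path would occur in all orientations of a graph with
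maximum density below $1$, that is, of a forest. However,
\begin{equation}\label{e:forest}
 \text{a forest can be oriented to avoid any given oriented two-edge path:}
\end{equation}
direct all edges away from roots, or towards roots, or from one colour class to
the other.
\end{proof}

\begin{proposition}\label{p:two}
Suppose that $G\to\Harr$ and $m(G)<2$. Then $\Delta(H)\le3$. If moreover
$v\ge2$ and $2e\ge3v-3$, then $H=K_3$.
\end{proposition}

\begin{proof}
Split $V(G)$ into sets $A$ and $B$ that induce forests. Orient $G[A]$ with
indegrees at most $1$, orient $G[B]$ with outdegrees at most $1$, and direct
all other edges from $A$ to $B$. Every vertex now has indegree or outdegree at
most $1$, so the same holds in $\Harr$. By Lemma~\ref{l:peel}(ii),
$\Delta(H)\le3$, and sources and sinks have degree at most $2$.

Now let $v\ge2$ and $\sum_u(3-\deg u)=3v-2e\le3$. Then $H$ has an edge, and
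hence a source that is not isolated. This source contributes to the sum, so no
vertex is isolated. Thus $s+t\le3$, and by symmetry we may assume $s=1$. By
Lemmas~\ref{l:peel}(i) and~\ref{l:three-halves}, the graph $H-S$ has maximum
degree at most $2$ and contains neither $C_3$ nor $C_4$. Every vertex of degree
$3$ in $H$ is therefore adjacent to the source, so there are at most two of
them. At most three vertices have smaller degree, whence $v\le5$. It follows
that $H-S$ is a forest, and $e\le(v-2)+2=v$. Together with $2e\ge3v-3$, this
gives $v\le3$ and $H=K_3$.
\end{proof}

\subsection{Larger maximum density}

\begin{lemma}\label{l:edges}
Let $k\ge2$ be an integer. Suppose that $G\to\Harr$, $m(G)\le k+1/2$,
$\delta(H)\ge2$ and $e\ge k(v-2)+2$. Then $e=k(v-2)+2$ and $s=t\le2$. If
$s=t=2$, then every inner vertex has indegree and outdegree exactly $k$.
\end{lemma}

\begin{proof}
By symmetry assume $s\le t$. Summing outdegrees and using Lemma~\ref{l:peel},
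we obtain
\[
 e\le(k+1)s+k(v-s-t)=k(v-2)+2-(k-1)(t-2)-(t-s).
\]
If $t\ge2$, then $s=t=2$ and equality holds. So inner vertices have outdegree
$k$, and by symmetry they have indegree $k$. If $t=1$, then $s=1$. The
penultimate vertex in a topological order has outdegree at most $1$ and is
inner. The bound therefore improves by $k-1$, to $k(v-2)+2$.
\end{proof}

\begin{proposition}\label{p:half}
Let $r\ge5$ be an integer. If $G\to\Harr$, $v\ge3$ and $m(G)<r/2$, then
$m_2(H)\le(r-1)/2$.
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose that the conclusion fails. Passing to a
subgraph, we may assume that $H$ is strictly $2$-balanced and
\begin{equation}\label{e:dense}
 2(e-1)>(r-1)(v-2).
\end{equation}
Then $v\ge4$, and $\delta(H)\ge3$ by~\eqref{e:mindeg}. By symmetry assume
$s\le t$.

\smallskip\noindent\textbf{Case 1.} $r=5$.

Sources and sinks have degree exactly $3$. Lemma~\ref{l:edges} gives $e=2v-2$
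and $s=t\le2$. By Lemma~\ref{l:peel}(i), Proposition~\ref{p:two} applies to
$\Harr-S$. We claim that
\begin{equation}\label{e:middle}
 \text{each inner vertex of $\Harr$ is the middle vertex of at least two
 triangles.}
\end{equation}
If $s=1$, then $2e(H-S)=4v-10\ge3(v-1)-3$. So $H-S=K_3$ and $H=K_4$,
and~\eqref{e:middle} holds. If $s=2$, then $2e(H-S)=4v-16$, which is at least
$3(v-2)-3$ when $v\ge7$. Hence $v\le6$, and there are at most two inner
vertices. They have indegree and outdegree $2$. If $x$ is the first of them in
a topological order, then both sources send arcs to $x$. Each source has three
outneighbours among at most four non-sources, so it also sends an arc to an
outneighbour of $x$. Thus $x$ is the middle vertex of two triangles. By
symmetry so is the last inner vertex, which proves~\eqref{e:middle}.

Order $V(G)$ so that each vertex $u$ has at most four earlier neighbours, and
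orient $G$ along this order as follows. Extend the oriented graph on the
earlier neighbours of $u$ to a tournament on four vertices, using dummy
vertices and arcs. Let $Q$ consist of two vertices of largest outdegree in this
tournament, and let $P$ consist of the other two. The outdegrees in $Q$ sum to
at least $4$, since otherwise all four would sum to at most $5$. Hence at least
three arcs go from $Q$ to $P$, and at most one goes from $P$ to $Q$. Direct the
edges from $P$ to $u$ and from $u$ to $Q$.

In any subdigraph of this orientation, the last vertex has indegree and
outdegree at most $2$ and is the middle vertex of at most one transitive
triangle. No vertex of $\Harr$ has these properties, contradicting $G\to\Harr$.

\smallskip
For $r\ge6$, inequality~\eqref{e:dense} gives $v\ge5$, and $\delta(H)\ge3$
gives $v-s\ge3$. Sources have degree at most $\lceil r/2\rceil$. By
Lemma~\ref{l:peel}(i) and induction, $\rho(H-S)\le(r-2)/2$, and therefore
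\begin{equation}\label{e:induction}
 2(e-1)\le(r-2)(v-2)+\bigl(2\lceil r/2\rceil-r+2\bigr)s.
\end{equation}

\smallskip\noindent\textbf{Case 2.} $r\ge6$ is even.

From~\eqref{e:dense} and~\eqref{e:induction} we get $v\le2s+1\le2(t-2)+5$.
Summing outdegrees gives $2e\le r(v-t)$, which with~\eqref{e:dense} yields
$v\ge r(t-2)+5$. So $t\le2$, and hence $v=5$ and $s=t=2$. The two sources are
non-adjacent, as are the two sinks, so $e\le8$. This
contradicts~\eqref{e:dense}.

\smallskip\noindent\textbf{Case 3.} $r=2k+1$ with $k\ge3$.

Here~\eqref{e:dense} says that $e\ge k(v-2)+2$, so~\eqref{e:induction} gives
$v\le3s$. By Lemma~\ref{l:edges}, $s=t=2$ and $v\in\{5,6\}$. But then
$e\le\binom v2-2<3(v-2)+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
Let $d=m_2(H)$ and suppose that $G\to\Harr$. We have $v\ge4$, so $\delta(H)>d$
by~\eqref{e:mindeg}. Applying Lemma~\ref{l:peel}(ii) to a source shows that $d$
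is not an integer.

If $d\le3/2$, then $H$ is $2$-regular by Lemma~\ref{l:three-halves}. Being
strictly $2$-balanced, it is a cycle, which was excluded. If $3/2<d<2$, then
$2e\ge3v-3$, contrary to Proposition~\ref{p:two}. If $d>2$ and $2d$ is not an
integer, then Proposition~\ref{p:half} with $r=\lceil2d\rceil$ gives a
contradiction.

There remains $d=k+1/2$ with $k\ge2$. Now $e=k(v-2)+v/2$, so
Lemma~\ref{l:edges} gives $v=4$. Thus $H=K_4$ and $m(G)\le5/2$. By
Lemma~\ref{l:basic}(i), $G$ has a proper colouring with colours in
$\mathbb Z_7$. Orient its edges according to the tournament on $\mathbb Z_7$ in
which $x$ has outneighbours $x+1$, $x+2$ and $x+4$. Every outneighbourhood in
this tournament is a directed triangle, so no $K_4$ in $G$ becomes transitive.
\end{proof}

\section{Transitive triangles}\label{s:triangles}

\subsection{Triangles joined at a vertex or by a directed path}

\begin{theorem}\label{t:joined}
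Suppose that $\Harr$ contains two triangles with exactly one common vertex, or
a directed path from the sink of a triangle to the source of a triangle. If
$p\ll n^{-1/2}$, then $G(n,p)\narr\Harr$ with high probability.
\end{theorem}

Every $K_3$-component $K$ has $\phi(K)\le3$. Call it \emph{heavy} if
$\phi(K)\le2$. A component that is not heavy is built by regular steps. Each of
these adds a vertex of degree $2$ and exactly one triangle, so such a component
can be oriented with all its triangles directed.

\begin{proposition}\label{p:heavy}
If $p\ll n^{-1/2}$, then with high probability the union $U$ of the heavy
components of $G(n,p)$ is empty or has $m(U)<2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:components}, we may assume that every heavy component has
$\phi\in\{1,2\}$. Fix distinct vertices $x,y$. For $j\in\{1,2\}$, let
$\omega_j$ be the sum of $p^{e(B)}$ over all $K_3$-connected $B\subseteq K_n$
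that contain $x$ and $y$ and have $\phi(B)=j$. By Lemma~\ref{l:count},
\[
 \omega_j\le\sum_{v\ge4}C^vv^2n^{v-2}p^{2v-j}=O(n^2p^{8-j}).
\]
So $\omega_1=o(n^{-3/2})$ and $\omega:=\omega_1+\omega_2=o(n^{-1})$.

Consider the bipartite incidence graph between heavy components and vertices.
Suppose that it contains a cycle, or a path joining two components with
$\phi=1$. Then, for some $k\ge2$, there are edge-disjoint heavy components
$B_1,\dots,B_k$ and vertices $x_0,\dots,x_k$ such that $x_{i-1}$ and $x_i$ are
distinct vertices of $B_i$ for each $i$, and either $x_0=x_k$ or
$\phi(B_1)=\phi(B_k)=1$. The probability of this is at most
\[
 \sum_{k\ge2}\bigl((n\omega)^k+n^3\omega_1^2(n\omega)^{k-2}\bigr)=o(1).
\]
So we may assume that each connected component $K$ of $U$ corresponds to a tree
in the incidence graph, with at most one heavy component having $\phi=1$. If
$K$ consists of $B_1,\dots,B_b$, then $\phi(K)=\sum_i\phi(B_i)-2(b-1)\ge1$.

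Let $J\subseteq K$ be non-empty. Using steps, enlarge $J$ until it contains
every heavy component with which it shares an edge. Then add the remaining
$B_i$ one at a time, each meeting the current graph in at least one vertex and
in no edge. None of these operations increases $\phi$. Hence
$\phi(J)\ge\phi(K)\ge1$, and $m(U)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:joined}]
Let $U$ be as in Proposition~\ref{p:heavy}. Orient $G=G(n,p)$ so that all
triangles not contained in $U$ are directed.

Suppose that $\Farr\subseteq\Harr$ consists of two triangles with exactly one
common vertex. As $\Delta(F)=4$, Proposition~\ref{p:two} lets us reorient $U$
so that it avoids $\Farr$. All transitive triangles lie in $U$, so $G$ avoids
$\Farr$ too.

In the other case, split $V(G)$ into sets $A$ and $B$ that induce forests in
$U$, and redirect all edges between them from $A$ to $B$. Triangles inside $A$
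or inside $B$ are not contained in $U$, so they are directed. Hence every
transitive triangle has its source in $A$ and its sink in $B$. No directed path
leads from $B$ to $A$, so this orientation avoids $\Harr$.
\end{proof}

\subsection{Special graphs with a dense contraction}

\begin{theorem}\label{t:log}
If $\Harr$ is special but not exceptional and $p\ll(n\log n)^{-1/2}$, then
$G(n,p)\narr\Harr$ with high probability.
\end{theorem}

We shall contract the dense parts of $G(n,p)$, and orient these parts and the
contracted graph separately. Their sizes are controlled by ruling out dense
sets of logarithmic size, a device of Aizenman and Lebowitz~\cite{AL}. The
manipulation of tight sets below is familiar from combinatorial rigidity. For a
vertex set $X$ in a multigraph $\Gamma$, write
$\phi_\Gamma(X)=\phi(\Gamma[X])$. Then
\begin{equation}\label{e:submod}
 \phi_\Gamma(X\cup Y)+\phi_\Gamma(X\cap Y)
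 =\phi_\Gamma(X)+\phi_\Gamma(Y)-e_\Gamma(X\setminus Y,Y\setminus X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Let $G=G(n,p)$ and $h=v(H)$. By monotonicity assume $p\ge1/n$. Call a set
\emph{small} if it has fewer than $\log n$ elements. For $j\in\{0,3\}$ and
$v\ge\max\{1,j\}$, the probability that some $v$ vertices span at least $2v-j$
edges is at most
\[
 (\mathrm en/v)^v(2vp)^{2v-j}=(4\mathrm evnp^2)^v(2vp)^{-j}.
\]
Here $vnp^2=o(1)$ uniformly for $v\le h\log n$. Sum over $1\le v\le h\log n$
for $j=0$, and over $\log n\le v\le h\log n$ for $j=3$. We find that, with high
probability,
\begin{equation}\label{e:sparse}
 \text{if $1\le|X|\le h\log n$, then $\phi_G(X)\ge1$, and $\phi_G(X)\ge4$
 unless $X$ is small.}
\end{equation}
We show that~\eqref{e:sparse} implies $G\narr\Harr$.

Call a non-empty small set $X$ \emph{rigid} if $\phi_G(X)\le\phi_G(Z)$ for all
non-empty $Z\subseteq X$. Singletons are rigid, and rigid sets have
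$\phi_G\le2$. By~\eqref{e:submod},
\begin{equation}\label{e:absorb}
 \phi_G(Z\cup X)\le\phi_G(Z)\quad\text{whenever $X$ is rigid and $Z$ meets $X$.}
\end{equation}
If two rigid sets $X,Y$ meet, then two applications of~\eqref{e:absorb} give
$\phi_G(X\cup Y)\le\phi_G(Z)$ for all non-empty $Z\subseteq X\cup Y$. In
particular $\phi_G(X\cup Y)\le2$, so $X\cup Y$ is small by~\eqref{e:sparse},
and hence rigid. Thus the maximal rigid sets, which we call \emph{clusters},
partition $V(G)$. By~\eqref{e:sparse}, each cluster $K$ has $m(G[K])<2$.

Let $G^*$ be the multigraph whose vertices are the clusters and whose edges are
the edges of $G$ between distinct clusters. For a set $X$ of clusters with
union $\bar X$,
\begin{equation}\label{e:lift}
 \phi_G(\bar X)=\phi_{G^*}(X)-\sum_{K\in X}\bigl(2-\phi_G(K)\bigr),
\end{equation}
and the terms of the sum are non-negative.

\begin{claim}\label{c:laman}
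If $|X|\ge2$ and $|\bar X|\le h\log n$, then $\phi_{G^*}(X)\ge3$, and equality
implies that $\bar X$ is small. In particular, $G^*$ has no parallel edges.
\end{claim}

\begin{proof}
Suppose that $X$ is minimal with $|X|\ge2$, $|\bar X|\le h\log n$ and
$\phi_{G^*}(X)\le2$. Then $\phi_{G^*}(Y)\ge\phi_{G^*}(X)$ for all non-empty
$Y\subseteq X$. Given a non-empty $Z\subseteq\bar X$, let $Y$ be the set of
clusters meeting $Z$. By~\eqref{e:absorb} and~\eqref{e:lift},
$\phi_G(Z)\ge\phi_G(\bar Y)\ge\phi_G(\bar X)$. Also $\bar X$ is small,
by~\eqref{e:sparse} and~\eqref{e:lift}. So $\bar X$ is rigid, contrary to the
maximality of clusters. The assertion about equality follows
from~\eqref{e:sparse} and~\eqref{e:lift}.
\end{proof}

Call a set $X$ of clusters \emph{tight} if $\phi_{G^*}(X)=3$ and $\bar X$ is
small. By Claim~\ref{c:laman} and~\eqref{e:submod}, if $X$ and $Y$ are tight
and $|X\cap Y|\ge2$, then
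\begin{equation}\label{e:tight}
 \text{$X\cup Y$ and $X\cap Y$ are tight, and no edge joins $X\setminus Y$ to
 $Y\setminus X$.}
\end{equation}
An \emph{atom} is a set that is minimal among tight sets with at least three
elements. By~\eqref{e:tight}, distinct atoms share at most two clusters.

\begin{claim}\label{c:atoms}
For every family $\mathcal A$ of atoms, $G^*$ has an orientation in which an
atom spans a directed cycle if and only if it belongs to $\mathcal A$.
\end{claim}

\begin{proof}
An atom induces a graph of minimum degree at least $2$, since otherwise
deleting a vertex would violate Claim~\ref{c:laman}. This graph has an acyclic
orientation and an orientation with a directed cycle. By reversal, either kind
can be made to agree with a prescribed direction on one edge.

Say that two atoms are adjacent if they span a common edge. Connected classes
of atoms can be oriented independently. List one class as $P_1,P_2,\dots$, with
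each atom after the first adjacent to an earlier one, and put
$X_i=P_1\cup\dots\cup P_i$. By~\eqref{e:tight}, all $X_i$ are tight, and for
$i\ge2$ the set $P_i\cap X_{i-1}$ is either a pair of adjacent clusters or the
whole of $P_i$.

In the latter case, let $j<i$ be least with $P_i\subseteq X_j$. Then $j>1$, and
some $z\in P_i$ lies in $P_j\setminus X_{j-1}$. By~\eqref{e:tight}, $z$ has no
neighbour in $X_{j-1}\setminus P_j$. So $z$ and its neighbours in $P_i$ all lie
in $P_j$, giving $|P_i\cap P_j|\ge3$, a contradiction. We may therefore orient
the atoms in order, each having at most one edge already oriented when its turn
comes. Edges in no atom are oriented arbitrarily.
\end{proof}

Since $\Harr$ is not exceptional, some $W\subseteq V(H^*)$ satisfies $|W|\ge2$
and $\phi_{H^*}(W)\le\min\{|W|,3\}$. Choose $W$ minimal. Let $\Farr$ be the
subdigraph of $\Harr$ induced by the preimage of $W$, and let $\Farr^*$ be
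$H^*[W]$ with the orientation inherited from $\Harr$. Contracting a triangle
removes two vertices and three edges, so
\[
 3v(F)-2e(F)=3|W|-2e(H^*[W])=2\phi_{H^*}(W)-|W|\le3.
\]
As $|W|\ge2$, the graph $F$ is neither $K_1$ nor $K_3$. By
Proposition~\ref{p:two}, we can orient the edges inside each cluster so as to
avoid $\Farr$.

By Claim~\ref{c:laman}, a triangle of $G$ that is not inside a cluster meets
three clusters, and these form an atom. Put all such atoms in $\mathcal A$. Put
every other atom in $\mathcal A$ if and only if $\Farr^*$ is acyclic. Orient
the edges between clusters by Claim~\ref{c:atoms}. Every transitive triangle
now lies inside a cluster.

Suppose that this orientation of $G$ contains a copy of $\Farr$. The copy
defines a map $\pi\colon W\to V(G^*)$, which is not constant. Let
$W_1,\dots,W_k$ be its non-empty fibres, and let $X=\pi(W)$. Links between
different fibres give distinct edges of $G^*[X]$, so
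\[
 3\le\phi_{G^*}(X)\le\phi_{H^*}(W)-\sum_{i=1}^k\bigl(\phi_{H^*}(W_i)-2\bigr).
\]
By the minimality of $W$, each fibre with more than one element contributes at
least $1$ to the sum; the others contribute $0$. Hence $\pi$ is injective,
$\phi_{H^*}(W)=3$, $|W|\ge3$, and the oriented graph on $X$ is exactly the
image of $\Farr^*$. Again by minimality, $X$ is an atom. Its edges are images
of links, so they do not form a triangle of $G$. Thus $X$ spans a directed
cycle if and only if $\Farr^*$ is acyclic, which is absurd.
\end{proof}

\subsection{Exceptional graphs}

\begin{theorem}\label{t:exceptional}
If $\Harr$ is exceptional, then there is $\eps>0$ such that
$G(n,n^{-1/2-\eps})\to\Harr$ with high probability.
\end{theorem}

As in~\cite{BCKN,BCKMN}, copies of $K_4$ supply transitive triangles, and as
in~\cite{BCKMN} we use containers to obtain an exponentially small failure
probability. Our containers consist of oriented triangles rather than arcs.
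This lets us exploit an alternative: either links are available in both
directions, or there is a one-way cut, and then the triangles crossing the cut
are transitive.

Attaching a pendant arc to each vertex keeps $\Harr$ exceptional. So we may
assume that $H^*$ has no isolated vertex and that the set $L$ of links has size
$g\ge3$.

A \emph{point} is a pair $(i,a)\in[N]\times[3]$, with \emph{index} $i$ and
\emph{label} $a$. A \emph{triple} is a set of three points with distinct
indices, and a \emph{tile} is a tournament on a triple. Take an injection
$\psi$ from $V(H)\cup L$ to the points and, for each link $\ell=(x\to y)$, a
tile on $\{\psi(x),\psi(y),\psi(\ell)\}$ that contains the arc
$\psi(x)\to\psi(y)$.
\begin{itemize}
\item Suppose that $\psi$ sends the source, middle vertex and sink of each
 triangle to $(i,1)$, $(i,2)$ and $(i,3)$ for some $i$, and that no other two
 images share an index. Then the $g$ tiles form a \emph{configuration of the
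 first kind}.
\item Suppose that all images have distinct indices. Then the $g$ tiles,
 together with the images of the triangles of $\Harr$, form a
 \emph{configuration of the second kind}.
\end{itemize}
The two kinds use exactly $w_1=v(H^*)+g$ and $w_2=v(H)+g$ indices,
respectively.

\begin{lemma}\label{l:spread}
Any $j\ge2$ tiles of a configuration use at least $3j/2+2$ indices.
\end{lemma}

\begin{proof}
For the first kind, the $j$ links cover $u\ge3$ vertices of $H^*$, and
$j\le2u-4$ since $\Harr$ is exceptional. The tiles use $u+j\ge3j/2+2$ indices.
For the second kind, suppose that the tiles come from $a$ triangles and $b$
links, covering $u$ vertices of $H$. Then $3a+b\le2u-4$ by~\ref{S1}, and the
tiles use $u+b\ge3(a+b)/2+2$ indices.
\end{proof}

\begin{lemma}\label{l:ramsey}
There is $R$ such that, if one tile is chosen on each triple with indices in a
given $R$-set, then the chosen tiles include a configuration.
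\end{lemma}

\begin{proof}
Let $M=2w_2^2$. By Ramsey's theorem for $3$-uniform hypergraphs with $8^{27}$
colours, for large $R$ there are $M$ indices among which, for $i<j<k$, the
orientation of the tile on $\{(i,a),(j,b),(k,c)\}$ depends only on $(a,b,c)$.
Keep only these indices and rename them $1,\dots,M$ in order. Call
$(a,b)\in[3]^2$ \emph{flexible} if the chosen tiles contain an arc
$(i,a)\to(j,b)$ with $i<j$ and an arc $(j',b)\to(i',a)$ with $i'<j'$.

\smallskip\noindent\textbf{Case 1.} All nine pairs are flexible.

Give the vertices of $H^*$ distinct indices, leaving at least $g$ unused
indices before the first, after the last, and between any two. Define $\psi$ on
$V(H)$ accordingly, with the labels required for the first kind on triangles
and with label $1$ elsewhere. Consider a link $\ell=(x\to y)$. By flexibility,
some chosen tile has an arc whose tail and head have the same labels, and the
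same order of indices, as $\psi(x)$ and $\psi(y)$. Let $\psi(\ell)$ be a point
with an unused index that has the same label and relative position as the third
point of that tile. Then the chosen tile on $\{\psi(x),\psi(y),\psi(\ell)\}$
contains $\psi(x)\to\psi(y)$. We obtain a configuration of the first kind.

\smallskip\noindent\textbf{Case 2.} Some pair $(a,b)$ is not flexible.

Name the sets $\{(i,a):i\le M/2\}$ and $\{(j,b):j>M/2\}$ as $A$ and $B$, in
such a way that all arcs between them in chosen tiles go from $A$ to $B$. In a
chosen tile with two points in $A$ and one in $B$, the direction of the arc
inside $A$ depends only on the order of the two indices. These arcs therefore
define a linear order on $A$. Tiles with two points in $B$ and one in $A$
likewise define a linear order on $B$.

Let $Y$ consist of the sinks of the triangles of $\Harr$ and all vertices
reachable from them, and let $X=V(H)\setminus Y$. No arc goes from $Y$ to $X$,
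and by~\ref{S3} every triangle meets both sets. Map $X$ into $A$ and $Y$ into
$B$ injectively, following a topological order of $\Harr$. For each link
$\ell$, choose an unused point $\psi(\ell)\in A\cup B$ so that the triple of
$\ell$ meets both $A$ and $B$. The chosen tiles on the triples of the links and
triangles form a configuration of the second kind.
\end{proof}

We need the container theorem in the following form, which is
\cite[Theorem~2.2]{BMS} applied to the family of sets spanning at least
$\beta e(\calh)$ edges (see also~\cite{ST}). Here $\Delta_j(\calh)$ is the
largest number of edges containing a given set of $j$ vertices.

\begin{theorem}[\cite{BMS}]\label{t:containers}
For all $k\in\mathbb N$ and $K,\beta>0$ there is $C$ with the following
property. Let $\tau\in(0,1)$, and let $\calh$ be a $k$-uniform hypergraph with
at least one edge such that $\Delta_j(\calh)\le K\tau^{j-1}e(\calh)/v(\calh)$
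for all $j\in[k]$. Then there is a map $f$ from vertex sets to vertex sets such
that every $f(T)$ spans at most $\beta e(\calh)$ edges, and every independent
set $I$ has a subset $T$ with $|T|\le C\tau v(\calh)$ and
$I\subseteq T\cup f(T)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:exceptional}]
Let $k$ be the number of tiles in a configuration of the second kind, and take
$R\ge w_2$ from Lemma~\ref{l:ramsey}. Put $\eps=1/(40k)$, $\eta=R^{-R}/4$ and
\[
 p=\tfrac12n^{-1/2-\eps},\qquad q=p^3,\qquad
 N=\lfloor n^{1-7\eps}\rfloor,\qquad \tau=N^{-3/2-1/(2k)}.
\]
Since $(1-7\eps)(3/2+20\eps)\ge3/2+6\eps$, we have
\begin{equation}\label{e:parameters}
 N\le\tau N^3\ll qN^3\qquad\text{and}\qquad Np^2\to0.
\end{equation}
It suffices to show that $G_1\cup G_2\to\Harr$ with high probability, where
$G_1$ and $G_2$ are independent copies of $G(n,p)$.

\smallskip\noindent\emph{Containers.}
Let $\Omega$ be the set of tiles, so that $|\Omega|=\Theta(N^3)$. For $i=1,2$,
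let $\calh_i$ be the hypergraph on $\Omega$ whose edges are the configurations
of the $i$-th kind. Then $e(\calh_i)=\Theta(N^{w_i})$ and
$\Delta_1(\calh_i)=O(N^{w_i-3})$. For $2\le j\le k$, Lemma~\ref{l:spread} gives
\[
 \Delta_j(\calh_i)=O(N^{w_i-3j/2-2})=O(\tau^{j-1}N^{w_i-3}).
\]
So Theorem~\ref{t:containers} provides a constant $C$ and maps $f_1,f_2$ such
that each $f_i(T)$ contains at most $\eta N^{w_i}$ configurations of the $i$-th
kind.

For $T_1,T_2\subseteq\Omega$, let $D=D(T_1,T_2)$ be the set of triples that
carry no tile of $\calc=f_1(T_1)\cap f_2(T_2)$. By Lemma~\ref{l:ramsey}, every
$R$-set of indices supports a triple of $D$ or a configuration contained in
$\calc$. Hence $4\eta N^R\le\binom NR\le|D|N^{R-3}+2\eta N^R$, and so
$|D|\ge2\eta N^3$.

\smallskip\noindent\emph{Properties of the random graphs.}
The expected number of copies of $K_4$ in $G_1$ is $\Theta(n^{1-6\eps})$. The
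expected number of pairs of distinct intersecting copies is
$O(n^7p^{12}+n^6p^{11}+n^5p^9)=o(n^{1-6\eps})$. By the inequalities of
Chebyshev and Markov, with high probability $G_1$ contains $N$ vertex-disjoint
copies of $K_4$. Fix $G_1$ and such copies, and restrict $G_2$ to their $4N$
vertices.

Call a triangle of $G_2$ \emph{isolated} if it shares no edge with another
triangle of $G_2$. The expected number of triangles that are not isolated is
$O(N^4p^5)=o(qN^3)$. So with high probability there are $o(qN^3)$ of them.

A \emph{placement} identifies $(i,1),(i,2),(i,3)$ with three distinct vertices
of the $i$-th copy of $K_4$, for each $i\in[N]$. There are $24^N$ placements.
Given a placement and sets $T_1,T_2\subseteq\Omega$ of size at most
$C\tau|\Omega|$, consider the following events.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The tiles of $T_1\cup T_2$ lie on distinct, pairwise
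 edge-disjoint triangles of $G_2$.
\item\label{E2} At most $\eta qN^3$ triples of $D(T_1,T_2)$ are triangles of
 $G_2$.
\end{enumerate}
Event~\ref{E1} is increasing and has probability at most $q^{|T_1\cup T_2|}$.
Event~\ref{E2} is decreasing. The number of triangles counted in~\ref{E2} has
mean $\mu\ge2\eta qN^3$. Each triple shares two points with at most $9N$
others, so Janson's inequality~\cite[Theorem~2.14]{JLR} bounds the probability
of~\ref{E2} by
\[
 \exp\Bigl(-\frac{(\mu/2)^2}{2\mu(1+9Np^2)}\Bigr)\le\exp(-\eta qN^3/8).
\]
By Harris's inequality, the probability that both events hold for some
placement and some $T_1,T_2$ is at most
\[
 24^N\sum_{s\le2C\tau|\Omega|}\binom{|\Omega|}{s}(3q)^s\exp(-\eta qN^3/8)
 =\exp\bigl(o(qN^3)-\eta qN^3/8\bigr)=o(1),
\]
where we used~\eqref{e:parameters}. Assume from now on that this does not
happen.

\smallskip\noindent\emph{Finding $\Harr$.}
Suppose that $G_1\cup G_2$ has an orientation with no copy of $\Harr$. Every
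tournament on four vertices contains a transitive triangle. Choose a placement
in which $(i,1),(i,2),(i,3)$ are the source, middle vertex and sink of such a
triangle, for each $i$. Let $I$ be the set of tiles that the orientation
induces on those triples which are isolated triangles of $G_2$. A configuration
of either kind in $I$ would yield a copy of $\Harr$. So $I$ is independent in
both $\calh_1$ and $\calh_2$, and there are $T_1,T_2\subseteq I$, each of size
at most $C\tau|\Omega|$, with
\[
 I\subseteq T_1\cup T_2\cup\bigl(f_1(T_1)\cap f_2(T_2)\bigr).
\]
Event~\ref{E1} holds because isolated triangles are edge-disjoint. A triple of
$D(T_1,T_2)$ that is a triangle of $G_2$ either is not isolated or carries a
tile of $T_1\cup T_2$. There are $o(qN^3)$ such triples, so~\ref{E2} holds as
well, a contradiction.
\end{proof}

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:main}

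Part~(c) is Theorem~\ref{t:exceptional}, and part~(b) follows from
Theorems~\ref{t:upper} and~\ref{t:log}. If $\Farr\subseteq\Harr$, where $F$ is
critical, and each $F$-component of $G$ can be oriented to avoid $\Farr$, then
$G\narr\Harr$. So the final assertion follows from Lemma~\ref{l:components} and
Theorem~\ref{t:det}.

For part~(a), let $d=m_2(H)$. By Theorem~\ref{t:upper}, we need only consider
$p\ll n^{-1/d}$. If $H$ is a forest, then $d=1$. With high probability $G(n,p)$
is then a forest, and~\eqref{e:forest} applies. So assume $d>1$.

Suppose that some $F\subseteq H$ other than a triangle has $\rho(F)=d$, and
choose $F$ minimal. Then $F$ is critical and $v(F)\ge4$. If $F$ is a cycle, we
use the result of~\cite[Theorem~2]{BCKN} that every acyclic orientation of
$C_\ell$ with $\ell\ge4$ has threshold $n^{-1/m_2(C_\ell)}$. If $F$ is not a
cycle and $d\ne2$, then $F$ is strictly $2$-balanced and the final assertion
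applies. If $d=2$, then $2e(F)=4v(F)-6\ge3v(F)-3$, and we conclude by
Lemma~\ref{l:components} and Proposition~\ref{p:two}.

Otherwise only triangles attain $m_2(H)$, so~\ref{S1} holds. No two triangles
share an edge, since their union would have $\rho=2$. As $\Harr$ is not
special, \ref{S2} or~\ref{S3} fails, and Theorem~\ref{t:joined} completes the
proof.\qed

\section{Concluding remarks}

Two questions remain open. First, Theorem~\ref{t:main}(b) leaves a factor of
$\sqrt{\log n}$. We expect the threshold there to be $n^{-1/2}$, but we have
not proved this. A small test case is a transitive triangle whose source is
joined to its sink by a new directed path with three arcs.

Second, we have not determined the exponent for exceptional graphs. Since they
contain a transitive triangle, \cite{BCKN} and Theorem~\ref{t:main}(c) place
their thresholds between $n^{-2/3}$ and $n^{-1/2-\eps}$. We made no attempt to
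optimise $\eps$.

\end{document}
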